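# Critical random neural networks with depth proportional to width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of a randomly initialized fully connected network when its depth $L$ and width $n$ tend to infinity with $L/n\to\xi\in[0,\infty)$. The activation is fixed, the number of inputs is arbitrary, and the weights need not be Gaussian. We treat the three standard critical initializations: the tanh class, the ReLU class, and the edge of chaos with biases. In each, the rescaled output converges to a Gaussian mixture whose covariance is a matrix diffusion coming down from infinity. For tanh we solve this diffusion and prove convergence in the space of continuous functions. For one input this gives the double scaling limit conjectured by Hanin, with the leading coefficient of every cumulant.

## 1. Introduction

At fixed depth, a wide random network converges to a Gaussian process. Hanin [1] proved this as a functional limit theorem for general weights. He also pointed to the regime in which depth and width grow together as poorly understood. That regime is the central one in the effective theory of Roberts, Yaida and Hanin [3]. There, corrections to the Gaussian limit of a critical network are powers of $L/n$, so all orders contribute when $L\asymp n$.

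The best previous results known to us are the following.

* **Fixed or slowly growing depth.** Rates of convergence and Edgeworth corrections are known at fixed depth [4, 5]. For general weights and Lipschitz activations, Celli [6] proves Gaussian behaviour up to depth of order $(\log n)^{1/3}$, with longer ranges in special cases. She describes the joint limit as largely open.
* **Perturbation theory.** For the tanh class with Gaussian weights, Hanin [2] showed that the normalized cumulants of orders $2k=4,6,8$ grow like $(L/n)^{k-1}$, to leading order in $1/n$. He conjectured that this holds for all $k$, and that the output at one input has a limit law when $L/n\to\xi$.
* **Proportional limits in special models.** Limits are known for ReLU at one input [7] and for linear networks [8]. Li, Nica and Roy [9] obtained a covariance diffusion for Gaussian weights and *shaped* activations, which depend on $n$ and tend to the identity.
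* **Two inputs, Gaussian weights.** For ReLU, Li and Nica [10] derived a scalar equation for the rescaled angle, singular at time $0$. At the edge of chaos there are physics calculations of finite-size scaling [11] and of the drift of the log-distance [12].

We prove a proportional limit theorem for fixed activations, any finite set of inputs, and non-Gaussian weights, including discrete weights. Three difficulties arise.

1. The first $o(n)$ layers are strongly nonlinear, so the limit starts at a singularity. We construct the entrance law and prove that it is unique.
2. With non-Gaussian weights the covariance is not a Markov chain, and an error of order $1/n$ per layer changes the limit.
3. For ReLU, the drift comes from an event of probability of order $1/n$. We need a local limit theorem at that scale, valid even for $\pm1$ weights.

## 2. Results

### 2.1 The model

Let $\mu$ be a law with mean $0$, variance $1$ and all moments finite. Denote its third and fourth cumulants by $\kappa_3,\kappa_4$. Let $\phi$ be absolutely continuous with polynomially bounded derivative. For $x\in\mathbb R^{n_0}$ define vectors in $\mathbb R^n$ by
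$$z^1(x)=n_0^{-1/2}W^1x+b^1,\qquad h^\ell=\phi(z^\ell),\qquad z^{\ell+1}=n^{-1/2}W^{\ell+1}h^\ell+b^{\ell+1}.$$
The weights have law $\mu$, the biases have law $N(0,C_b)$, and all are independent. The output consists of a fixed number of coordinates of $z^{L+1}$. This is the model of [1] with equal widths, and with the weight variance absorbed into $\phi$ and $x$.

Write $\langle\cdot\rangle$ for the average over the $n$ neurons, $E_\ell$ for expectation given the first $\ell$ layers, and $G$ for a standard Gaussian. The conditional covariance of $z_i^{\ell+1}$ is
$$V_\ell(x,y)=C_b+\langle h^\ell(x)h^\ell(y)\rangle .$$
We use one fact from [1, §2.1]: for fixed $\ell$, $V_\ell\to K_\ell$ in probability. Here $K_1=EV_1$, and $K_{\ell+1}(x,y)=C_b+E\phi(Z_x)\phi(Z_y)$ with $Z\sim N(0,K_\ell)$.

Let $\rho_\ell$ be the correlation kernel of $K_\ell$, and put $g(v)=C_b+E\phi(\sqrt v\,G)^2$. All inputs are assumed to satisfy $K_1(x,x)>0$. We consider three cases.

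**(A) The tanh class** (the "$K_*=0$ class" of [2, 3]). Here $\mu$ is arbitrary, $C_b=0$, $g(v)<v$ for all $v>0$, and
$$\phi(z)=z+\phi_2z^2+\phi_3z^3+O(z^4)\quad(z\to0),\qquad a:=-3\phi_2^2-6\phi_3>0 .$$
The inputs are $x_1,\dots,x_m$. There are two subcases.

* (A0): $\phi_2=0$. Examples are $\tanh$, $\sin$ and $\arctan$.
* (A1): $\phi_2\ne0$. An example is $\tanh+\frac12\tanh^2$. Here we assume that no two of the variables $h^1_1(x_\alpha)$ are almost surely equal.

**(B) The ReLU class.** Here $\mu$ is symmetric, $C_b=0$, and $\phi(z)=s_\pm z$ for $\pm z\ge0$, with $s_+\neq s_-$ and $s_+^2+s_-^2=2$.

**(C) The edge of chaos** [13]. Here $\kappa_3=0$, $C_b>0$, and $\phi$ is smooth and bounded, with all derivatives bounded. There is $K_*$ such that
$$g(K_*)=K_*,\qquad \chi:=g'(K_*)\in(-1,1),\qquad E\phi'(\sqrt{K_*}\,G)^2=1,$$
and $K_\ell(x,x)\to K_*$ for each input. This covers the whole critical line of tanh networks with $C_b>0$, because there $g$ increases and $(g(v)-C_b)/v$ decreases.

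In (B) and (C) the inputs are $x_0,\dots,x_m$, with $|\rho_1(x_\alpha,x_\beta)|<1$ for $\alpha\ne\beta$. In these two cases all correlations tend to $1$, so we study differences. Put $u^\ell=h^\ell/|h^\ell|$, with an arbitrary unit vector if $h^\ell=0$. Define the *signal* $\mathbf s_i^{\ell+1}\in\mathbb R^m$ by
$$(\mathbf s_i^{\ell+1})_\alpha=\begin{cases}z_i^{\ell+1}(x_\alpha)&\text{(A)}\\ \big(W^{\ell+1}(u^\ell(x_\alpha)-u^\ell(x_0))\big)_i&\text{(B)}\\ z_i^{\ell+1}(x_\alpha)-z_i^{\ell+1}(x_0)&\text{(C).}\end{cases}$$
Let $X_\ell$ be its $m\times m$ covariance matrix given the first $\ell$ layers.

### 2.2 The limit

In case (A), set $q=1$, $\gamma=0$, $\nu=1$, $\nu'=0$, and
$$F(X)_{\alpha\beta}=\phi_2^2(X_{\alpha\alpha}X_{\beta\beta}+2X_{\alpha\beta}^2)+3\phi_3X_{\alpha\beta}(X_{\alpha\alpha}+X_{\beta\beta}).$$
In (A0) we will show that $\rho_\infty=\lim_\ell\rho_\ell$ exists, and we set $Y_*=a^{-1}(\rho_\infty(x_\alpha,x_\beta))_{\alpha,\beta}$. In (A1) we set $Y_*=(I+\mathbf 1\mathbf 1^T)/(2a)$.

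In cases (B) and (C), put $X_{0\beta}=X_{\beta0}=0$. The squared distances
$$D_{\alpha\beta}=X_{\alpha\alpha}+X_{\beta\beta}-2X_{\alpha\beta},\qquad 0\le\alpha<\beta\le m,$$
are linear coordinates on symmetric matrices. Let $F$ be the vector field whose components in these coordinates are $-\lambda D_{\alpha\beta}^{1+1/q}$. Set $Y_*=\frac12(q/\lambda)^q(I+\mathbf 1\mathbf 1^T)$. The constants are:

| | $q$ | $\lambda$ | $\nu$ | $\nu'$ | $\gamma$ |
|---|---|---|---|---|---|
| (B) | $2$ | $(s_+-s_-)^2/(3\pi)$ | $(s_+^4+s_-^4)/2$ | $2\nu$ | $\nu$ |
| (C) | $1$ | $\frac14E\phi''^2$ | $E\phi'^4$ | $\operatorname{Var}(\phi'^2+A_1\phi^2)$ | see (16) |

In row (C) the argument of $\phi$ is $\sqrt{K_*}\,G$, and $A_1$ is defined in (13).

In every case $F$ is homogeneous of degree $1+1/q$. Put $F_q(Y)=qY+F(Y)$ and
$$\Gamma_Y(v,v')=2\nu\,(v^TYv')^2+\nu'\,(v^TYv)(v'^TYv').$$
The limit equation is
$$dY_t=\Big(\frac{F_q(Y_t)}{t}+\gamma Y_t\Big)dt+d\mathcal M_t,\qquad Y_0=Y_*,\tag{1}$$
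where $\mathcal M$ is a continuous symmetric-matrix local martingale with
$$d[v^T\mathcal Mv,\,v'^T\mathcal Mv']_t=\Gamma_{Y_t}(v,v')\,dt .$$

The state space $\mathcal S$ is the positive definite cone, except in (A0). There it is the cone of positive semidefinite matrices with positive diagonal. A *solution* is a continuous $\mathcal S$-valued process on $[0,\infty)$ that starts at $Y_*$ and satisfies (1) on $[s,\infty)$ for every $s>0$. The process $t^{-q}Y_t$ is then a time-homogeneous diffusion coming down from infinity.

**Theorem 1.** *In each of the cases (A), (B), (C), equation (1) has a solution, unique in law. For any integers $k_n\to\infty$ with $k_n=o(n)$,*
$$\Big(\ell^qX_\ell\big|_{\ell=k_n\vee\lfloor nt\rfloor}\Big)_{t\ge0}\Longrightarrow (Y_t)_{t\ge0}$$
*in the Skorokhod space. If $L\to\infty$ and $L/n\to\xi\in[0,\infty)$, then, jointly for finitely many $i$,*
$$L^{q/2}\,\mathbf s_i^{L+1}\Longrightarrow Y_\xi^{1/2}G_i ,$$
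*where the $G_i$ are independent standard Gaussian vectors, independent of $Y$. This limit is Gaussian if and only if $\xi=0$.*

The dynamics do not depend on $\mu$ in (A) and (B). In (C) they depend on $\mu$ only through $\kappa_4$. In (A1), (B) and (C), the limit law does not depend on the positions of the inputs. Case (A0) does retain them.

**Theorem 2.** *Assume (A0).*

*(a) Let $M$ be the continuous positive semidefinite local martingale with $M_0=aY_*$ and covariation $\Gamma_M$. It is unique in law, and*
$$Y_t^{\alpha\beta}=\frac{t\,M_t^{\alpha\beta}}{a\big(\int_0^tM_s^{\alpha\alpha}ds\int_0^tM_s^{\beta\beta}ds\big)^{1/2}} .\tag{2}$$
*Moreover $|\rho_\infty(x,y)|<1$ whenever $|\rho_1(x,y)|<1$.*

*(b) Suppose also that $\phi\in C^4$ and that $\phi,\phi'$ are bounded. Let $\mathcal X\subset\{x:K_1(x,x)>0\}$ be compact. If $L\to\infty$ and $L/n\to\xi<\infty$, then for each fixed $d$ the field $\sqrt L\,(z_i^{L+1})_{i\le d}$ converges in law in $C(\mathcal X,\mathbb R^d)$. The limit has the finite-dimensional distributions given by Theorem 1 and (2).*

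The process $M$ is the covariance process of a deep *linear* network [8, 9]. For one input it is a geometric Brownian motion. With $B$ a standard Brownian motion, define
$$\mathcal Y_\xi=\Big(\int_0^1e^{\sqrt{2\xi}\,B_s+\xi s}\,ds\Big)^{-1}.$$

**Theorem 3.** *Assume (A), $L\to\infty$ and $L/n\to\xi<\infty$. For every input and every $\mu$,*
$$\sqrt{aL}\;z_1^{L+1}(x)\Longrightarrow\sqrt{\mathcal Y_\xi}\;G ,$$
*with $G$ independent of $\mathcal Y_\xi$. Under the hypotheses of Theorem 2(b), all moments converge as well. As $\xi\to0$, the cumulant of order $2k$ of the limit, divided by $(2k-1)!!$, equals*
$$C_{2k}\,\xi^{k-1}+O(\xi^k),\qquad C_{2k}=\frac{2^{2k-1}\,k!}{k^2\binom{2k}{k}} .$$

Thus $C_4=2/3$, as in [2, 3], and $C_6=16/15$, $C_8=96/35$.

The same law governs ReLU angles. For $\phi=\sqrt2\,z_+$ and $m=1$, Itô's formula shows that $\sqrt Y/(3\pi)$ solves the equation of case (A) with $a=1$. So the angle between two hidden representations, multiplied by $L/(3\pi)$, converges in law to $\mathcal Y_\xi$. This supplies the entrance law for the singular equation of [10].

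Case (B) assumes symmetric weights. Without symmetry, the universality proved in [1] fails long before depth $n$.

**Proposition 4.** *Let $\phi=\sqrt2\,z_+$, $C_b=0$, and let $\mu$ be arbitrary. If $L/\sqrt n\to s<\infty$, then in probability*
$$V_L(x,x)\to K_1(x,x)\exp\Big(\frac{4\sqrt2}{3\pi}\,\kappa_3\,s\Big).$$

We do not treat $L/n\to\infty$, or activations outside (A), (B), (C).

## 3. Preliminaries

Fix $T<\infty$. We only consider layers $\ell\le Tn$, so $1/n=O(1/\ell)$. A superscript $+$ denotes the value at the next layer. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-p})$ for every $p$, uniformly in $\ell$. Such events can be intersected over all layers.

**Concentration.** Given the first $\ell$ layers, the neurons of layer $\ell+1$ are i.i.d. By Rosenthal's inequality, any linear combination of the weights and bias of one neuron has $L^p$ norm at most $C_p$ times its $L^2$ norm. If a function $f$ of one neuron has conditional $L^p$ norm $O(s)$ for every $p$, the same inequality gives
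$$\|\langle f\rangle-E_\ell f\|_p\le C_p\,s\,n^{-1/2},\qquad |\langle f\rangle-E_\ell f|\le s\,n^{-0.49}\quad\text{w.o.p.}\tag{3}$$

**Correlations at infinite width.** Expand $\phi(\sqrt{K_\ell(x,x)}\,G)$ in Hermite polynomials. Let $\pi_j(x)$ be the fraction of $K_{\ell+1}(x,x)$ carried by degree $j$, counting $C_b$ in degree $0$. For a pair $x,y$, put $\pi_j=\frac12(\pi_j(x)+\pi_j(y))$. Mehler's formula and the AM–GM inequality give
$$1-|\rho_{\ell+1}|\ \ge\ \sum_{j\ge1}\pi_j\,(1-|\rho_\ell|^j).\tag{4}$$
Since $\phi$ is not constant, $|\rho_\ell|<1$ implies $|\rho_{\ell+1}|<1$.

## 4. Coming down from infinity

Let $\mathcal L_t$ be the generator of (1). Put $H(Y)=\operatorname{tr}Y-\log\det Y$, except in (A0), where $H(Y)=\sum_\alpha(Y_{\alpha\alpha}-\log Y_{\alpha\alpha})$. Then $H\ge\max(1,\frac12\operatorname{tr}Y)$, and the sets $\mathcal S_R=\{Y\in\mathcal S:H(Y)\le R\}$ are compact.

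**Lemma 5.**

*(i) There is a smooth chart $\psi$ near $Y_*$, with $\psi(Y_*)=0$, in which $F_q$ becomes a field $\tilde F$ satisfying $\tilde F(0)=0$ and $(\tilde F(y)-\tilde F(y'))\cdot(y-y')\le0$.*

*(ii) For each $s>0$ there is $C_s$ with $\mathcal L_tH\le C_sH$ on $\mathcal S$ for all $t\ge s$.*

*(iii) Equation (1) has at most one solution in law. In case (A0), any solution has the form (2).*

*Proof.* (i) In (A0), use the coordinates $y_\alpha=aY_{\alpha\alpha}-1$ together with the correlations of $Y$, centred at their values at $Y_*$. The components of $\tilde F$ are $-y_\alpha(1+y_\alpha)$ and $0$.

In the other cases $F_q(Y_*)=0$, and the Jacobian at $Y_*$ has negative eigenvalues. In (A1) it is triangular, with diagonal entries $-1$ and $-\phi_2^2/a$. In (B) and (C) it is minus the identity. A linear change of coordinates makes its symmetric part negative definite, and this persists near $Y_*$.

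(ii) In (A0) this follows at once from $F(Y)_{\alpha\alpha}=-aY_{\alpha\alpha}^2$. In the other cases, we claim that
$$F(Y)\succeq-\Lambda Y-Y\Lambda\tag{5}$$
for a diagonal matrix $\Lambda$ with $0\le\Lambda_{\alpha\alpha}\le CY_{\alpha\alpha}^{1/q}$. Given this, $-\operatorname{tr}(Y^{-1}F(Y))\le2\operatorname{tr}\Lambda\le CH$. Also $\operatorname{tr}F\le0$, and the second-order part of $\mathcal L_tH$ is constant. So (5) implies (ii).

Write $d_\alpha=Y_{\alpha\alpha}$. In (A1), (5) holds with $\Lambda=-3\phi_3\operatorname{diag}(d)$, by the Schur product theorem.

In (B) and (C), extend $v\in\mathbb R^m$ by $v_0=-\sum_{\alpha\ge1}v_\alpha$. Then
$$v^TF(Y)v=\frac\lambda2\sum_{\alpha,\beta=0}^mv_\alpha v_\beta D_{\alpha\beta}^{1+1/q},\qquad D_{\alpha\beta}=d_\alpha+d_\beta-2Y_{\alpha\beta}.$$
For $q=1$, expanding the square gives (5) with $\Lambda=2\lambda\operatorname{diag}(d)$. For $q=2$, use
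$$D^{3/2}=\frac3{4\sqrt\pi}\int_0^\infty(e^{-rD}-1+rD)\,r^{-5/2}\,dr .$$
Let $P=\operatorname{diag}(e^{-rd_\alpha})$. The Schur product theorem gives $(e^{-rD_{\alpha\beta}})\succeq2rPYP$. Hence, on vectors with zero sum,
$$(e^{-rD_{\alpha\beta}}-1+rD_{\alpha\beta})\succeq2r(PYP-Y)\succeq-2r\big((I-P)Y+Y(I-P)\big).$$
Integration gives (5) with $\Lambda=\frac32\lambda\operatorname{diag}(\sqrt d)$.

(iii) Suppose first that we are not in (A0). The covariance operator $\Gamma_Y$ is then smooth and positive definite on $\mathcal S$, so (1) is an Itô equation driven by a Brownian motion.

Take two solutions with the same driving motion, and stop when either leaves a small ball about $Y_*$. In the chart $\psi$, the singular drift $\tilde F/t$ is monotone and all other coefficients are Lipschitz. Let $e(t)$ be the mean squared distance between the stopped solutions in the chart. Then $e(t)\le e(s)+C\int_s^te$ for $0<s<t$. Since $e(s)\to0$ as $s\downarrow0$, we get $e=0$. After the stopping time, which is positive, the coefficients are locally Lipschitz. So pathwise uniqueness holds, and the Yamada–Watanabe argument gives uniqueness in law.

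Now consider (A0). By (i) and Itô's formula, a solution stopped on leaving a small ball satisfies $E|\psi(Y_t)|^2\le Ct$. Therefore
$$r_\alpha(t)=\exp\Big(\frac12\int_0^t\frac{aY_s^{\alpha\alpha}-1}{s}\,ds\Big)$$
is almost surely well defined. Put $M^{\alpha\beta}=a\,r_\alpha r_\beta Y^{\alpha\beta}$. By Itô's formula, $M$ has no drift and has covariation $\Gamma_M$. Also $(t\,r_\alpha^2)'=M^{\alpha\alpha}$, which gives (2).

For $v\in\ker M_0$, the process $v^TMv$ is a nonnegative local martingale starting at $0$, so it vanishes. On the range of $M_0$, the process starts in the positive definite cone, where its coefficients are smooth. The Lyapunov function $\operatorname{tr}-\log\det$ prevents exit from that cone. So $M$ is unique in law. ∎

The next proposition reduces Theorem 1 to estimates for a single layer. Away from time $0$ its proof is the martingale problem method [14].

**Proposition 6.** *For each $n$, let $X_\ell$ be adapted symmetric matrices, positive semidefinite in case (A0). Assume the following.*

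*(H1) For each fixed large $\ell$, $\ell^qX_\ell\to y_\ell$ in probability, where $y_\ell$ is deterministic and $y_\ell\to Y_*$.*

*Fix $\ell_0$ such that $y_\ell\in\mathcal S$ for $\ell\ge\ell_0$. For $R>\sup_{\ell\ge\ell_0}H(y_\ell)$, let $\tau_R$ be the first $\ell\ge\ell_0$ with $\ell^qX_\ell\notin\mathcal S_R$.*

*(H2) There is $\delta\in(0,1]$ with the following property. For all such $R$ and all $T$ there is $\ell_1$ such that, with probability tending to $1$, for all $\ell_1\le\ell<\tau_R\wedge Tn$,*
$$\begin{aligned}E_\ell X_{\ell+1}&=X_\ell+F(X_\ell)+\tfrac\gamma nX_\ell+O(\ell^{-q-1-\delta}),\\ n\operatorname{Cov}_\ell(X_{\ell+1})&=\Gamma_{X_\ell}+O(\ell^{-2q-\delta}),\\ E_\ell|X_{\ell+1}-E_\ell X_{\ell+1}|^4&=O(n^{-2}\ell^{-4q}).\end{aligned}$$
*The implied constants are deterministic and may depend on $R,T$.*

*Then (1) has a solution, the process convergence in Theorem 1 holds, and for every $T$,*
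$$\lim_{R\to\infty}\limsup_nP(\tau_R\le Tn)=0 .$$

*Proof.* Put $Y^n_\ell=\ell^qX_\ell$. Let $\sigma$ be the minimum of $\tau_R$, $\lceil Tn\rceil$, and the first $\ell\ge\ell_1$ at which one of the three estimates fails. This is a stopping time. By homogeneity, for $\ell_1\le\ell<\sigma$,
$$E_\ell Y^n_{\ell+1}-Y^n_\ell=\frac{F_q(Y^n_\ell)}\ell+\frac\gamma nY^n_\ell+O(\ell^{-1-\delta}),\qquad n\operatorname{Cov}_\ell(Y^n_{\ell+1})=\Gamma_{Y^n_\ell}+O(\ell^{-\delta}).\tag{6}$$
The centred fourth moments are $O(n^{-2})$.

*Step 1: entrance.* Fix one value of $R$. Choose a smooth $\Psi\ge0$ with bounded derivatives that equals $|\psi|^2$ near $Y_*$ and is bounded away from $0$ outside each neighbourhood of $Y_*$. By Lemma 5(i), $\nabla\Psi\cdot F_q\le0$ on a small ball about $Y_*$. While $Y^n_\ell$ is in that ball and $\ell_1\le\ell<\sigma$, Taylor's formula gives
$$E_\ell\Psi(Y^n_{\ell+1})\le\Psi(Y^n_\ell)+C(\ell^{-1-\delta}+n^{-1}).$$
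Apply optional stopping from a fixed large layer $k$, and use (H1). For small $\varepsilon,s>0$ this gives
$$\limsup_nP\Big(\max_{k\le\ell\le sn}|Y^n_\ell-Y_*|>\varepsilon\Big)\le C_\varepsilon\big(\Psi(y_k)+k^{-\delta}+s\big).\tag{7}$$
Letting $k\to\infty$, the same bound holds with $k_n$ in place of $k$ and with right side $C_\varepsilon s$.

*Step 2: stopped limits.* Now let $R$ be arbitrary, and stop the process at $\sigma$. On a time interval $[s,T]$, the drift is $O(1/n)$ per step. By Burkholder's inequality, the martingale increment over $j$ steps has fourth moment $O(j^2/n^2)$. Together with (7), this shows that the stopped processes are tight on $[0,T]$, with continuous limits that start at $Y_*$.

Let $(\bar Y,\bar\sigma)$ be a subsequential limit of the stopped process and $\sigma/n$. Apply a second-order Taylor expansion and (6) to smooth test functions. The errors on $[s,T]$ sum to $O(n^{-\delta}+n^{-1/2})$. So $\bar Y$ solves the martingale problem for $\mathcal L_t$ on $[s,T]$, stopped at $\bar\sigma$. On $\{\bar\sigma<T\}$ we have $H(\bar Y_{\bar\sigma})=R$.

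*Step 3: removing the stopping.* By (7) and Lemma 5(ii),
$$P(\bar\sigma<T)\le Cs+Ce^{C_sT}/R$$
for large $R$, with $C$ independent of $R$ and $s$. Let $R\to\infty$ and then $s\to0$. Since $T$ is arbitrary, this proves the claim about $\tau_R$. Hence the unstopped processes are tight, and all their limits solve (1). Lemma 5(iii) finishes the proof. ∎

**Reduction of Theorem 1.** Write $\ell^{q/2}\mathbf s_i^{\ell+1}=\sum_jW^{\ell+1}_{ij}c_j$ with $c_j\in\mathbb R^m$. In §§5–7 we verify (H1) and (H2), in case (C) for a small modification of $X_\ell$. On the same events we show that
$$\sum_j|c_j|^4\le C/n.\tag{8}$$
Lyapunov's central limit theorem, applied conditionally on the first $L$ layers, then gives the convergence of the outputs. When $\xi=0$, take $k_n=L$.

For the last assertion, Itô's formula shows that $t\,(Y_t^{11})^{-1/q}$ solves a linear equation starting at $0$, with a positive constant source and nonzero multiplicative noise. For $t>0$ it is therefore distributed as the integral of a geometric Brownian motion, and is not constant. A Gaussian scale mixture with nonconstant scale is not Gaussian.

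## 5. Case (A)

Let $Z_\alpha$ be the preactivations of one neuron, with variances at most $v\le C$. Taylor expansion and the moment bounds of §3 give
$$\begin{aligned}E\phi(Z_\alpha)\phi(Z_\beta)={}&EZ_\alpha Z_\beta+\phi_2E(Z_\alpha^2Z_\beta+Z_\alpha Z_\beta^2)+\phi_2^2EZ_\alpha^2Z_\beta^2\\&+\phi_3E(Z_\alpha^3Z_\beta+Z_\alpha Z_\beta^3)+O(v^{5/2}).\end{aligned}\tag{9}$$
For Gaussian $Z$ with covariance $K$, the right side is $(K+F(K))_{\alpha\beta}+O(v^{5/2})$.

**Verification of (H1).** Since $0<g(v)<v$, each $k_\ell=K_\ell(x,x)$ decreases to $0$. By (9), $1/k_{\ell+1}=1/k_\ell+a+O(k_\ell^{1/2})$. Hence $k_\ell=1/(a\ell)+O(\ell^{-3/2})$. Using (9) again, each pair of inputs satisfies
$$\rho_{\ell+1}=\rho_\ell+\frac{\phi_2^2}{a\ell}(1-\rho_\ell)(1-2\rho_\ell)+O(\ell^{-3/2}).$$
The Hermite weights in (4) are
$$\pi_1=1-\frac{3\phi_2^2}{a\ell}+O(\ell^{-3/2}),\qquad\pi_2=\frac{2\phi_2^2}{a\ell}+O(\ell^{-3/2}).$$

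In (A0) the increments of $\rho_\ell$ are summable, so $\rho_\infty$ exists. Also $1-|\rho_{\ell+1}|\ge(1-C\ell^{-3/2})(1-|\rho_\ell|)$. This proves the last claim of Theorem 2(a).

In (A1), let $\Theta$ be an antiderivative of $(1-\rho)(1-2\rho)$. The increments of $\Theta(\rho_\ell)$ are $\phi_2^2\Theta'(\rho_\ell)^2/(a\ell)+O(\ell^{-3/2})$. So $\Theta(\rho_\ell)$ converges and $\sum_\ell\Theta'(\rho_\ell)^2/\ell<\infty$. The limit points of $\rho_\ell$ form an interval on which $\Theta$ is constant. Hence $\rho_\ell$ converges, and its limit is $1/2$ or $1$.

We exclude the limit $1$. If $|\rho_1|=1$, the Gaussian pair with covariance $K_1$ satisfies $Z_y=rZ_x$ with $r\notin\{0,1\}$. Then $|\rho_2|=1$ would make $\phi(rz)$ proportional to $\phi(z)$, which is impossible because $\phi_2\ne0$. So $|\rho_\ell|<1$ for all $\ell\ge2$. If $\rho_\ell\ge3/4$ and $\ell$ is large, (4) gives
$$1-\rho_{\ell+1}\ge(1-\rho_\ell)\big(\pi_1+(1+\rho_\ell)\pi_2\big)\ge1-\rho_\ell .$$
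Thus $\rho_\ell\to1/2$, and (H1) holds.

**Verification of (H2).** Before $\tau_R$ we have $|V_\ell|\le C/\ell$. By (3) at the previous layer, $\langle(h^\ell_\alpha)^4\rangle\le C\ell^{-2}$ w.o.p., where $h_\alpha=h(x_\alpha)$. This gives (8).

The conditional third and fourth cumulants of the next preactivations have the form $\kappa_3n^{-1/2}\langle h^\ell h^\ell h^\ell\rangle$ and $\kappa_4n^{-1}\langle h^\ell h^\ell h^\ell h^\ell\rangle$, with the appropriate input indices. So they are $O(\ell^{-2})$ and $O(\ell^{-3})$, respectively.

The first bound improves after one layer. Applied at layer $\ell-1$, together with $\phi(z)=z+O(z^2)$, it gives $E_{\ell-1}[h^\ell h^\ell h^\ell]=O(\ell^{-2})$. By (3), w.o.p.,
$$\langle h^\ell h^\ell h^\ell\rangle=O(\ell^{-2}+\ell^{-3/2}n^{-0.49}).$$
So the third cumulants are in fact $O(\ell^{-9/4})$. Now (9) gives
$$E_\ell V_{\ell+1}=V_\ell+F(V_\ell)+O(\ell^{-9/4}).$$
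Likewise,
$$n\operatorname{Cov}_\ell(V_{\ell+1})=\operatorname{Cov}_\ell(ZZ^T)+O(\ell^{-5/2})=\Gamma_{V_\ell}+O(\ell^{-5/2}).$$
The fourth moment bound follows from (3). This proves Theorem 1 in case (A), and Theorem 2(a). ∎

## 6. Case (B)

Let $w$ be a row of weights and let $u\neq u'$ be unit vectors. Put
$$\theta=|u-u'|,\quad D=\theta^2,\quad f=(u-u')/\theta,\quad Z=w\cdot u,\quad Z'=w\cdot u',\quad\Delta=w\cdot f .$$
Write $\phi$ as a linear combination of $z$ and $|z|$. The symmetry $w\to-w$ gives
$$E\phi(Z)^2=1,\qquad E(\phi(Z)-\phi(Z'))^2=D-(s_+-s_-)^2E(ZZ')_- .\tag{10}$$
For Gaussian $w$, with $\vartheta$ the angle between $u$ and $u'$,
$$E(ZZ')_-=\frac{\sin\vartheta-\vartheta\cos\vartheta}{\pi}=\frac{\theta^3}{3\pi}+O(\theta^5).$$
So at infinite width $D_\ell$ decreases to $0$, and it stays positive by (4). The increments of $D_\ell^{-1/2}$ tend to $\lambda/2$. This proves (H1).

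For (H2) we need the same asymptotics of $E(ZZ')_-$ for general $\mu$, down to $\theta\asymp1/n$.

### 6.1 Depth removes arithmetic structure

Let $\hat\mu$ be the characteristic function of $\mu$, and let $\tilde w$ be the difference of two independent samples from $\mu$. For $y\in\mathbb R^n$ put
$$\Phi(y)=Ee^{iw\cdot y},\qquad N(y)^2=\sum_j\big(1-|\hat\mu(y_j)|^2\big)=\frac12\sum_jE|e^{iy_j\tilde w}-1|^2 .$$
The function $N$ is even and subadditive, and
$$|\Phi(y)|\le e^{-N(y)^2/2},\qquad|y|^2-C\|y\|_4^4\le N(y)^2\le|y|^2 .\tag{11}$$
Such norms are standard in Littlewood–Offord theory [15]. That random coefficients improve normal approximation is an idea of Klartag and Sodin [16]. Here the improvement compounds from layer to layer.

**Lemma 7.** *Fix an input and an integer $k\ge1$. There is $c_k>0$ such that, for $\ell\ge k$, w.o.p. $\|u^\ell\|_4^4\le C/n$ and*
$$N(ru^\ell)^2\ge c_k\min(r^2,n)\qquad\text{for all }|r|\le n^{k/3}.$$

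*Proof.* By homogeneity $u^{\ell+1}=\tilde u/|\tilde u|$, where $\tilde u=n^{-1/2}\phi(W^{\ell+1}u^\ell)$. By (3) and (10), w.o.p. $\frac12\le|\tilde u|\le2$ and $\|\tilde u\|_4^4\le C/n$. The first layer is treated in the same way, using $K_1(x,x)>0$. This proves the first claim. With (11) it proves the second for $|r|\le n^{1/3}$.

Assume the claim for $k$ at layer $\ell$. Let $r$ be an integer with $n^{0.3}\le|r|\le3n^{(k+1)/3}$. Conditionally, $N(r\tilde u)^2$ is a sum of $n$ i.i.d. terms in $[0,1]$. Put $s=\max|s_\pm|$. By symmetry, the mean of each term is at least
$$\tfrac12E_{\tilde w}\big[1-\Phi(rs\tilde w\,n^{-1/2}u^\ell)\big].$$
Restrict $\tilde w$ to a compact subinterval of $(0,\infty)$ with positive probability. Then $|rs\tilde wn^{-1/2}|\le n^{k/3}$ for large $n$. By the induction hypothesis and (11), the mean is at least $c\min(r^2/n,1)\ge cn^{-0.4}$.

Hoeffding's inequality now gives $N(r\tilde u)^2\ge\frac c2\min(r^2,n)$, except with probability $e^{-c'n^{0.2}}$. Take a union bound over $r$. The map $r\mapsto N(r\tilde u)$ is $2$-Lipschitz, so the bound extends to real $r$ with a smaller constant. Rescaling by $|\tilde u|$ gives the claim for $k+1$. ∎

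**Lemma 8.** *Suppose that $u$ satisfies the conclusions of Lemma 7 with $k=10$, that $\|f\|_4^4\le C/n$, and that $\theta\ge c/n$. Then*
$$E(ZZ')_-=\frac{\theta^3}{3\pi}\big(1+O(\theta^2+n^{-0.03})\big).$$

*Proof.* By symmetry $E(ZZ')_-=2EZ_+Z'_-$. Let $J=n^{0.01}$, and let $\Upsilon(x)=(\min(x,2J-x))_+$ be the tent function. On $\{Z>0>Z'\}$, the numbers $Z/\theta$ and $-Z'/\theta$ are positive and sum to $\Delta$. All moments of $\Delta$ are bounded. So, for every $p$,
$$EZ_+Z'_-=\theta^2E\,\Upsilon(Z/\theta)\Upsilon(-Z'/\theta)+O(n^{-p}).$$
We have $|\hat\Upsilon(t)|\le\min(J^2,4/t^2)$ and $\|\hat\Upsilon\|_1\le CJ$. By Fourier inversion, the main term equals
$$\frac{\theta^3}{4\pi^2}\iint\hat\Upsilon(t+\theta r)\,\hat\Upsilon(t)\,\Phi(ru+tf)\,dr\,dt .$$
It suffices to show that the integral changes by $O(n^{-0.03})$ when $\Phi(y)$ is replaced by $e^{-|y|^2/2}$. We split the plane into four regions. The first three bounds also apply to the Gaussian function, with $|y|$ in place of $N(y)$.

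*Region 1: $|r|>n^3$.* One of $|t|$ and $|t+\theta r|$ exceeds $\theta n^3/2$. The contribution is at most $CJ/(\theta^2n^3)\le CJ/n$.

*Region 2: $|r|\le n^3$, $|t|>n^{0.05}$.* For fixed $t$, let $r_0$ minimize $N(ru+tf)$ over $|r|\le n^3$. Subadditivity gives $N(ru+tf)\ge\frac12N((r-r_0)u)$. Hence $\int_{|r|\le n^3}|\Phi(ru+tf)|\,dr\le C$, uniformly in $t$. The contribution is at most $CJ^2n^{-0.05}=Cn^{-0.03}$.

*Region 3: $n^{0.1}<|r|\le n^3$, $|t|\le n^{0.05}$.* Here $N(ru+tf)\ge N(ru)-|t|\ge cn^{0.1}$. The contribution is smaller than any power of $n$.

*Region 4: $|r|\le n^{0.1}$, $|t|\le n^{0.05}$.* Comparing the products factor by factor gives $|\Phi(y)-e^{-|y|^2/2}|\le C\|y\|_4^4\le Cn^{-0.6}$. The two integrals differ by at most $CJ^4n^{0.15-0.6}$. ∎

### 6.2 Verification of (H2)

Let $u,u'$ be the normalized representations of two inputs at a large layer $\ell<\tau_R$. Then $\theta\asymp1/\ell$. Averaging over the neurons of the next layer, put $Q=\langle\phi(Z)^2\rangle$, $Q'=\langle\phi(Z')^2\rangle$, and
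$$\varrho=\frac{E_\ell(\phi(Z)-\phi(Z'))^2}D,\qquad \eta=\frac{\langle(\phi(Z)-\phi(Z'))^2\rangle}D-\varrho,$$
$$\zeta=\frac{Q+Q'}2-1,\qquad\omega=\frac{Q-Q'}\theta .$$
The variables $\eta,\zeta,\omega$ are centred, and are $O(n^{-1/2})$ in every $L^p$.

The difference of the next unit vectors is $n^{-1/2}(\phi(Z)/\sqrt Q-\phi(Z')/\sqrt{Q'})$. By (3), the fourth powers of its coordinates sum to $O(\theta^4/n)$ w.o.p. Consecutive values of $\theta$ are comparable before $\tau_R$. Applying this at the previous layer gives $\|f\|_4^4\le C/n$, and hence (8). Lemma 8 and (10) now give
$$\varrho=1-\lambda\theta+O(\ell^{-1.03}).$$

We have the exact identity
$$\frac{D^+}D=\frac{\varrho+\eta-\omega^2/(\sqrt Q+\sqrt{Q'})^2}{\sqrt{(1+\zeta)^2-D\omega^2/4}} .$$
Expand it on the event $Q,Q'\in[\frac12,2]$. The complement is negligible in every $L^p$, since $D^+/D\le Cn^2$. We obtain
$$\frac{D^+}D=\varrho+(\eta-\varrho\zeta)+\Big(\zeta^2-\eta\zeta-\frac{\omega^2}4\Big)+O_{L^p}(n^{-3/2}+\theta/n).\tag{12}$$

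It remains to compute second moments. Let $Z_0=w\cdot u^\ell(x_0)$. By the Berry–Esseen theorem, $P(|Z_0|\le\ell^{-1/2})=O(\ell^{-1/2})$. Since $Z-Z_0$ and $Z'-Z_0$ are $O_{L^p}(1/\ell)$, the three variables have the same strict sign outside an event of probability $O(\ell^{-1/2})$.

Put $\varsigma=\phi'(Z_0)^2$, with $\varsigma=\sqrt\nu$ if $Z_0=0$. Up to $O(\ell^{-1/8})$ in $L^2$, the summands of $\eta,\zeta,\omega$ are therefore
$$\varsigma\Delta^2-1,\qquad\varsigma Z_0^2-1,\qquad2\varsigma Z_0\Delta .$$
By symmetry, $E[\varsigma^2P(w)]=\nu EP(w)$ for every even polynomial $P$. The joint fourth cumulants of $Z_0$ and the variables $\Delta$ are $O(1/n)$. Moreover,
$$EZ_0\Delta=\frac{|u'-u^\ell(x_0)|^2-|u-u^\ell(x_0)|^2}{2\theta}=O(1/\ell).$$
So, up to errors $O(\ell^{-1/8})$,
$$nE\zeta^2=3\nu-1,\qquad nE\eta\zeta=\nu-1,\qquad nE\omega^2=4\nu .$$
For a second pair of inputs, whose quantities we mark with bars, we get to the same accuracy
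$$nE(\eta-\zeta)(\bar\eta-\bar\zeta)=\nu E(\Delta^2-Z_0^2)(\bar\Delta^2-Z_0^2)=2\nu(f\cdot\bar f)^2+2\nu .$$

Insert these in (12):
$$E_\ell D^+=D-\lambda D^{3/2}+\frac\nu nD+O(\ell^{-3.03}),$$
$$n\operatorname{Cov}_\ell(D^+,\bar D^+)=2\nu\big((u-u')\cdot(\bar u-\bar u')\big)^2+2\nu D\bar D+O(\ell^{-4-1/8}).$$
These are the first two estimates of (H2), in the coordinates $D_{\alpha\beta}$. The third also follows from (12). ∎

## 7. Case (C)

Fix a pair of inputs $x,y$. Describe a covariance $V$ on this pair by
$$k=\tfrac12(V_{xx}+V_{yy})-K_*,\qquad j=V_{xx}-V_{yy},\qquad D=\theta^2=V_{xx}+V_{yy}-2V_{xy}.$$
The variables $k$ and $j$ relax quickly, but their fluctuations affect $D$. We remove this effect with a corrector, as in the perturbed test function method for averaging.

### 7.1 The Gaussian map

Define $g_2,p_1,p_2$ by
$$g(K_*+k)=K_*+\chi k+g_2k^2+O(k^3),\qquad E\phi'(\sqrt{K_*+k}\,G)^2=1+p_1k+p_2k^2+O(k^3).$$
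By Gaussian integration by parts, the map $K_\ell\mapsto K_{\ell+1}$ is smooth up to the boundary of the convex cone of covariance matrices. Write it as $(k,j,D)\mapsto(k^G,j^G,D^G)$. The function $D^G$ is even in $j$ and vanishes when $j=D=0$. Taylor expansion at $0$ gives
$$k^G=\chi k+g_2k^2+O(|k|^3+j^2),\qquad j^G=j\,(\chi+O(|k|+|j|)),$$
$$D^G=D(1+p_1k+p_2k^2)-\lambda D^2+\tfrac12p_1j^2+O\big(|k|^5+D|k|^3+(D^2+j^2)(|k|+|j|+D)\big).$$

Put
$$A_1=\frac{p_1}{1-\chi},\qquad A_2=\frac{p_2+A_1(\chi p_1+g_2)}{1-\chi^2},\qquad A_3=\frac{p_1}{2(1-\chi^2)},\tag{13}$$
$$\Pi(k,j,D)=D(1+A_1k+A_2k^2)+A_3j^2 .$$
These constants make the coefficients of $Dk$, $Dk^2$ and $j^2$ in $\Pi$ invariant under the Gaussian map. So if $|k|\le\ell^{-0.45}$, $|j|\le\ell^{-0.95}$ and $D=O(1/\ell)$, then
$$\Pi(k^G,j^G,D^G)=\Pi(k,j,D)-\lambda D^2+O(\ell^{-9/4}),\qquad\Pi(k,j,D)=D+O(\ell^{-1.45}).\tag{14}$$

Let $\tilde X_\ell$ be the matrix whose distance coordinates are the values of $\Pi$ for the various pairs. We apply Proposition 6 to $\tilde X_\ell$. The bounds proved below show that $\ell(\tilde X_\ell-X_\ell)=O(\ell^{-0.45})$ before $\tau_R$, so the conclusion transfers to $X_\ell$.

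**Verification of (H1).** At infinite width, $k_\ell$ and $j_\ell$ decay exponentially because $|\chi|<1$. Hence $\rho_{\ell+1}=\sum_i\pi_i^*\rho_\ell^i+o(1)$, where the $\pi_i^*$ are the Hermite weights at variance $K_*$.

Criticality says that $\sum\pi_i^*=\sum i\pi_i^*=1$. Since $\phi$ is not affine,
$$\sum_i\pi_i^*\rho^i-\rho=\sum_i\pi_i^*\big(\rho^i-1+i(1-\rho)\big)>0\qquad(-1\le\rho<1).$$
Therefore $\rho_\ell\to1$.

In (4), use $1-\rho^i\ge i(1-\rho)-\binom i2(1-\rho)^2$. We have $\sum i\pi_i\to1$, and $\sum i^2\pi_i$ is bounded because $\phi'$ and $\phi''$ are. So $\liminf(1-\rho_{\ell+1})/(1-\rho_\ell)\ge1$. Thus $D_\ell\ge c(1-\rho_\ell)$ tends to $0$ more slowly than any exponential. The expansion of $D^G$ now gives $1/D_{\ell+1}-1/D_\ell\to\lambda$, which proves (H1).

### 7.2 The effect of non-Gaussian weights

**Lemma 9.** *Let $\kappa_3=0$, and let $e_1,\dots,e_n\in\mathbb R^d$ satisfy $\langle|e|^6\rangle\le C$. Let $S=n^{-1/2}\sum_iw_ie_i+S_0$, where $S_0$ is an independent centred Gaussian with bounded covariance. Let $S^G$ be the centred Gaussian with the covariance of $S$. If $f$ is smooth with polynomially bounded derivatives, then*
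$$Ef(S)=Ef(S^G)+\frac{\kappa_4}{24n}\big\langle E(e\cdot\nabla)^4f(S^G)\big\rangle+O(n^{-3/2}).$$

*Proof.* Replace the $w_i$ by Gaussians one at a time, following Lindeberg. By Taylor's formula, the $i$th replacement contributes
$$\frac{\kappa_4}{24n^2}E(e_i\cdot\nabla)^4f(S_i)+O(n^{-5/2}|e_i|^5),$$
where $S_i$ is the hybrid sum with its $i$th term removed. A second replacement argument shows that the fourth derivatives of $f$ have the same expectation at $S_i$ as at $S^G$, up to $O(n^{-1/2}+|e_i|^2/n)$. Sum over $i$. ∎

### 7.3 Verification of (H2)

Let $Z,Z'$ be the next preactivations at $x,y$, and put $U=(Z+Z')/2$, $\Delta=(Z-Z')/\theta$. Then $(U,\Delta)$ has the form required in Lemma 9, with
$$e_i=\Big(\frac{h^\ell_i(x)+h^\ell_i(y)}2,\ \frac{h^\ell_i(x)-h^\ell_i(y)}\theta\Big).$$
Its second moments are $EU^2=K_*+k-D/4$, $EU\Delta=j/(2\theta)$ and $E\Delta^2=1$.

Put $f_1=(\phi(Z)+\phi(Z'))/2$ and $f_2=(\phi(Z)-\phi(Z'))/\theta$. These are smooth functions of $(\theta,U,\Delta)$ with polynomially bounded derivatives. At $\theta=0$ they equal $\phi(U)$ and $\phi'(U)\Delta$. The next layer is given exactly by
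$$k^+=C_b-K_*+\langle f_1^2+Df_2^2/4\rangle,\qquad j^+=2\theta\langle f_1f_2\rangle,\qquad D^+=D\langle f_2^2\rangle,$$
and $e^+=(f_1,\,f_2\sqrt{D/D^+})$.

**A priori bounds.** We claim that for a large fixed $\ell_1$, with probability tending to $1$, the following hold for all pairs and all $\ell_1\le\ell<\tau_R\wedge Tn$:
$$|V_\ell(x,x)-K_*|\le\ell^{-0.45},\qquad|j|\le\ell^{-0.95},\qquad\langle|e|^6\rangle\le C_0 .\tag{15}$$
Since $|f_1|\le C$ and $|f_2|\le C|\Delta|$, the last bound holds w.o.p. at the next layer whenever $D^+\ge D/2$. The constant $C_0$ depends only on $\phi$ and $\mu$. So (15) holds at $\ell_1$ by the infinite-width asymptotics.

Suppose (15) holds at $\ell<\tau_R$. Then $D\asymp1/\ell$. The covariance of $(U,\Delta)$ is within $O(\ell^{-0.45})$ of that of independent variables $U_0\sim N(0,K_*)$ and $\Delta_0\sim N(0,1)$. Put
$$e_*=(\phi(U_0),\ \phi'(U_0)\Delta_0).$$
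By Lemma 9 and (3), the conditional moments of $(f_1,f_2)$, and w.o.p. its empirical moments, equal those of $e_*$ up to $O(\ell^{-0.45})$. In particular $D^+/D=1+O(\ell^{-0.45})$. So the empirical moments of $e^+$ also equal those of $e_*$ to this accuracy.

Fix $r\in(|\chi|,1)$. Lemma 9 and (3) also give, w.o.p.,
$$|V^+_{xx}-K_*|\le r|V_{xx}-K_*|+Cn^{-0.49},\qquad|j^+|\le r|j|+C\theta n^{-0.49}.$$
For $\ell_1$ and $n$ large, this proves (15) at $\ell+1$.

**Drift.** Let $\ell>\ell_1$. Expand the polynomial $\Pi(k^+,j^+,D^+)$ about the conditional mean of its argument. Up to $O(\ell^{-1.45}/n)$, the fluctuations contribute
$$A_1\operatorname{Cov}_\ell(k^+,D^+)+A_2D\operatorname{Var}_\ell(k^+)+A_3\operatorname{Var}_\ell(j^+)$$
to its expectation. These covariances are computed from the moments of $e_*$.

The conditional mean differs from $(k^G,j^G,D^G)$ by the correction in Lemma 9. To the same accuracy, this changes $\Pi$ by
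$$\frac{\kappa_4D}{24n}\,E\,(\tilde e_*\cdot\nabla)^4\big[\phi'(U_0)^2\Delta_0^2+A_1\phi(U_0)^2\big].$$
Here $\tilde e_*$ is an independent copy of $e_*$, and $\nabla$ acts on $(U_0,\Delta_0)$. Gaussian integration by parts gives $E(\phi'^2)''=2p_1$, $E(\phi'^2)''''=8p_2$ and $E(\phi^2)''''=8g_2$. The two contributions therefore sum to $\gamma D/n+O(\ell^{-1.45}/n)$, where
$$\begin{aligned}\gamma={}&A_1\operatorname{Cov}(\phi^2,\phi'^2)+A_2\operatorname{Var}(\phi^2)+4A_3E\phi^2\phi'^2\\&+\kappa_4\Big(\tfrac13(p_2+A_1g_2)E\phi^4+p_1E\phi^2\phi'^2\Big).\end{aligned}\tag{16}$$
All functions here are evaluated at $U_0$. With (14), this gives
$$E_\ell\Pi^+=\Pi-\lambda\Pi^2+\frac\gamma n\Pi+O(\ell^{-9/4}).$$

**Noise.** Up to $O_{L^p}(\ell^{-1.45}n^{-1/2})$, the variable $\Pi^+-E_\ell\Pi^+$ is $D$ times the centred average of $f_2^2+A_1f_1^2$. This gives the fourth moment bound.

For a second pair of inputs, marked with bars, we have $\bar U-U=O_{L^p}(\ell^{-1/2})$. Lemma 9 with $d=4$ therefore gives
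$$n\operatorname{Cov}_\ell(\Pi^+,\bar\Pi^+)=D\bar D\Big(2(E_\ell\Delta\bar\Delta)^2E\phi'^4+\operatorname{Var}(\phi'^2+A_1\phi^2)+O(\ell^{-0.45})\Big).$$
This is the covariance estimate of (H2) in distance coordinates. The last bound in (15) gives (8). Theorem 1 is proved. ∎

## 8. Functional convergence and cumulants

### 8.1 Proof of Theorem 2(b)

Only tightness remains. Cover $\mathcal X$ by finitely many closed balls on which $K_1(x,x)>0$. All bounds below are uniform for $x$ in these balls.

Fix a coordinate derivative $\partial$ in $x$. Put
$$V=V_\ell(x,x),\qquad\hat V=V+1/n,\qquad S=\langle(\partial h^\ell(x))^2\rangle .$$
Let $Z$ be the next preactivation. By (3), the conditional fluctuations of $V^+$ and $S^+$ are $O_{L^p}(V/\sqrt n)$ and $O_{L^p}(S/\sqrt n)$.

We have $\phi(z)^2=z^2-\frac a3z^4+O(|z|^5)$ and $\phi'(z)^2=1-az^2+O(|z|^3)$. Since $h^\ell$ is bounded, the formula for fourth cumulants gives
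$$E_\ell Z^4=3V^2+O(V/n),\qquad E_\ell Z^2(\partial Z)^2\ge VS-CS/n .$$
Hence, with no exceptional event,
$$E_\ell\hat V^+=\hat V\big(1-aV+O(V^{3/2}+\tfrac1n)\big),\qquad E_\ell S^+\le S\big(1-aV+C(V^{3/2}+\tfrac1n)\big).\tag{17}$$
For large $n$ we also have
$$cV\le E_\ell V^+\le V-cV^2 .\tag{18}$$
For $V$ below a small constant, (18) follows from the Taylor expansion and $V^2\le E_\ell Z^4\le CV^2$. On the remaining compact range of $V$, the central limit theorem gives $E_\ell V^+=g(V)+o(1)$ uniformly, and $0<g(V)<V$.

**Moments of $V$.** Fix an integer $p\ge2$, and put $m_\ell=EV_\ell^p$. Binomial expansion about the conditional mean, (18) and Jensen's inequality give
$$m_{\ell+1}\le(1+C/n)m_\ell-c\,m_\ell^{1+1/p}.$$
So for $\ell\le Tn$, the quantity $\big((1+C/n)^{-\ell}m_\ell\big)^{-1/p}$ increases by at least a fixed positive amount at each step. Therefore
$$EV_\ell^p\le C\ell^{-p}.\tag{19}$$

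**Moments of $S$.** The terms $-aV$ in (17) cancel in the ratio $S/\hat V$. Using (17) for small $V$, and (18) with $E_\ell S^+\le CS$ otherwise, we get
$$\frac{E_\ell S^+}{E_\ell\hat V^+}\le\frac S{\hat V}\,e^{C(V^{3/2}+1/n)} .$$
The upper bound in (18) gives $(E_\ell\hat V^+)^{1/2}\le\hat V^{1/2}-cV^{3/2}+C/n$. Define
$$\Xi(S,\hat V)=(S/\hat V)^p\exp(A\hat V^{1/2}).$$
For a large enough constant $A$, the two inequalities give $\Xi(E_\ell S^+,E_\ell\hat V^+)\le e^{C/n}\,\Xi(S,\hat V)$.

Next expand $\Xi(S^+,\hat V^+)$ to second order about the conditional mean. The linear term has mean zero. On the event $\hat V^+\ge\frac12E_\ell\hat V^+$, the remainder has expectation at most $C\,\Xi(S,\hat V)/n$. The complementary event has conditional probability smaller than any power of $n$, and $\hat V^+\ge1/n$ always. So its contribution obeys the same bound. Thus
$$E_\ell\,\Xi(S^+,\hat V^+)\le(1+C/n)\,\Xi(S,\hat V).$$

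At $\ell=1$, $E\Xi$ is bounded, because $V_1$ is an average of bounded i.i.d. variables with mean bounded below. Hence $E(S_\ell/\hat V_\ell)^p\le C$ for every $p$ and all $\ell\le Tn$. With (19) and the Cauchy–Schwarz inequality, $ES_\ell^p\le C\ell^{-p}$.

It follows that $\sqrt L\,z_i^{L+1}(x)$ and its first derivatives have uniformly bounded moments of every order. So $E\|\sqrt Lz_i^{L+1}\|_{W^{1,2p}}^{2p}\le C$ on each ball. For $2p>n_0$, this Sobolev space embeds compactly in the continuous functions, which proves tightness. ∎

### 8.2 Proof of Theorem 3

For $m=1$, cases (A0) and (A1) give the same equation. So (2) holds with $M_t=e^{\sqrt2B_t-t}$. Time reversal and Brownian scaling show that $aY_\xi$ has the law of $\mathcal Y_\xi$. Convergence of moments follows from (19).

The cumulant of order $2k$ of $\sqrt{\mathcal Y_\xi}\,G$ is $(2k-1)!!$ times the $k$th cumulant of $\mathcal Y_\xi$. We first find its order of magnitude.

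Taylor expansion in $\sqrt\xi$ gives, for every $J$ and $p$,
$$\mathcal Y_\xi=\sum_{i<J}\xi^{i/2}P_i(B)+O_{L^p}(\xi^{J/2}).$$
The remainder is controlled because $\max_{s\le1}|B_s|$ has all exponential moments. Each $P_i$ is a polynomial in the integrals $\int_0^1s^{r}B_s^{r'}ds$. Its terms have degree at most $i$ in $B$, with the parity of $i$.

By Wick's theorem, the joint cumulant of $P_{i_1},\dots,P_{i_k}$ is a sum over connected pairings. A connected pairing needs at least $k-1$ pairs. So this cumulant vanishes unless $i_1+\dots+i_k$ is even and at least $2k-2$. Hence the $k$th cumulant of $\mathcal Y_\xi$ is $C_{2k}\xi^{k-1}+O(\xi^k)$ for some constant $C_{2k}$, with $C_2=1$.

To find the constants, put $v_t=aY_t/t$. It satisfies $dv=-v^2dt+\sqrt2\,v\,dB$, so
$$\tfrac d{dt}Ev^k=k(k-1)Ev^k-kEv^{k+1}.$$
Equivalently, the formal power series $\mathcal U(t,y)=\log Ee^{yv_t}$ satisfies
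$$\partial_t\mathcal U=(y^2-y)\big(\partial_y^2\mathcal U+(\partial_y\mathcal U)^2\big).$$
Put $\mathcal C(y)=\sum_{k\ge1}C_{2k}y^k/k!$. We have just shown that $\mathcal U=\mathcal C(y)/t+O(1)$ coefficientwise as $t\to0$. Integrate the equation over $[t,2t]$, multiply by $2t$, and let $t\to0$. This gives
$$\mathcal C=y(1-y)\,\mathcal C'^2,\qquad\mathcal C=y+O(y^2).$$
The equation determines the coefficients recursively, and its solution is
$$\mathcal C(y)=\arcsin^2\sqrt y=\sum_{k\ge1}\frac{2^{2k-1}}{k^2\binom{2k}k}\,y^k .\qquad∎$$

**Remark.** This derivation does not use the recursions of [2], and we do not claim agreement with the numerical values of $C_6$ and $C_8$ given there. As an independent check, put $I_r=\int_0^1B_s^rds$. The expansion of $\mathcal Y_\xi$ shows directly that $C_6$ is $12$ times the joint cumulant of $I_1$, $I_1$ and $I_1^2-I_2/2$. This is $12(\frac29-\frac2{15})=\frac{16}{15}$.

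## 9. Proof of Proposition 4

Let $u=u^\ell(x)$ and $Z=w\cdot u$. Then $V_{\ell+1}/V_\ell=\langle\phi(Z)^2\rangle$, which has conditional mean $1+EZ|Z|$.

If $\|u\|_4^4\le C/n$, then $Z$ is asymptotically standard normal, with all moments bounded. By (3) and induction, w.o.p. $\|u^\ell\|_4^4\le C/n$ at every layer. Also, uniformly in $\ell\ge2$,
$$\sqrt n\sum_j(u^\ell_j)^3\to E\phi(G)^3=4/\sqrt\pi .$$

The identity $z|z|=\frac4\pi\int_0^\infty(tz-\sin tz)\,t^{-3}dt$ gives
$$EZ|Z|=-\frac4\pi\int_0^\infty\operatorname{Im}\Phi(tu)\,t^{-3}\,dt .$$
The range $t>c\sqrt n$ contributes $O(1/n)$. The range $n^{0.1}<t\le c\sqrt n$ is negligible by (11), which does not use symmetry. For $t\le n^{0.1}$, the cumulant expansion gives
$$\operatorname{Im}\Phi(tu)=-e^{-t^2/2}\Big(\frac{\kappa_3t^3}6\sum_ju_j^3+O\Big(\frac{t^4+t^6}n\Big)\Big).$$
Hence $EZ|Z|=O(n^{-1/2})$ at every layer, and for $\ell\ge2$,
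$$EZ|Z|=\Big(\frac{4\sqrt2}{3\pi}\kappa_3+o(1)\Big)n^{-1/2}.$$

By (3), w.o.p., $\log(V_{\ell+1}/V_\ell)$ is the sum of $EZ|Z|$, a martingale increment of variance $O(1/n)$, and an error $O(n^{-0.98})$. Summing over the $O(\sqrt n)$ layers proves the proposition. ∎
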